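\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\h}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Cuntz}{\mathcal{O}_2}
\newcommand{\Fg}{\mathbb{F}}
\newcommand{\BOP}{\mathbf{B}}
\newcommand{\BH}{\mathbf{B}(\mathcal{H})}
\newcommand{\Complex}{\mathbb{C}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\D}{D^*}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}
\newtheorem*{thmbc}{Theorem (C. Bordenave, B. Collins)}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
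\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Universal $C^*$-algebras for embeddings of associative algebras.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a countably generated complex algebra embeds in $\BH$ as soon
as it admits an algebra norm. Moreover, there is a single separable
$C^*$-algebra which contains all such algebras, and all of them embed in the
norm ultrapower of the Cuntz algebra $\Cuntz$. The corresponding statements
for $*$-embeddings of separable $C^*$-algebras are both false. The universal
$C^*$-algebra cannot be chosen exact: we give a finite system of polynomial
equations, with integer coefficients and without adjoints, which is solvable
in $\BH$ but in no exact $C^*$-algebra.
\end{abstract}

\section{Introduction}

The theorems of Varopoulos~\cite{Var} and Dixon~\cite{Dix} describe the
closed subalgebras of $\BH$ among Banach algebras, and the theorem of
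Blecher, Ruan and Sinclair~\cite{BRS} describes them among matrix normed
algebras. Popovych~\cite{Pop} pointed out the lack of such a description for
algebras given without a norm. He proved that an algebra $\A$ embeds in
$\BH$ exactly when its $*$-double $\D(\A)=\A*\A^*$ has a faithful
$*$-representation by bounded operators. This translates the problem into one
about $*$-algebras. Here we solve it for countably generated algebras and
then ask which $C^*$-algebras are needed to contain them.

Algebras are complex and have a unit $1\neq0$. Homomorphisms are unital, but
they are not required to be continuous or to respect an involution. An
{\it embedding} is an injective homomorphism. An algebra is {\it normable}
if it has a submultiplicative norm. In Section 2 we observe that, for
countably generated algebras, this obvious necessary condition for an
embedding in $\BH$ is also sufficient. It is not sufficient for algebras
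with $\aleph_1$ generators.

Our main results should be compared with three facts about $*$-embeddings of
separable $C^*$-algebras. By the work of Junge and Pisier~\cite{JP}, no
separable $C^*$-algebra contains all of them (for Banach algebras see
Kania~\cite{Kan}). Kirchberg asked whether all of them are contained in the
norm ultrapower $\Cuntz^\omega$, and a counterexample is given in the recent
preprint~\cite{OAI}. Finally, those contained in $\Cuntz$ itself are
precisely the exact ones~\cite{KP}.

For associative algebras the first two answers are reversed. We prove that
{\it there is one separable $C^*$-algebra $\U$ in which every countably
generated normable algebra embeds} (Theorem~\ref{universal}). In particular,
the invertible group of $\U$ contains every countable group. We also prove
that {\it every countably generated normable algebra embeds in
$\Cuntz^\omega$} (Theorem~\ref{ultra}). Thus a countable system of polynomial
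equations which has a solution in some Banach algebra has a solution in $\U$
and bounded approximate solutions in $\Cuntz$.

One may then expect that $\U=\Cuntz$ will do. The classical obstructions to
exactness, which go back to Wassermann~\cite{Was}, use norms of specified
operators, and an algebraic embedding is free to change these norms.
Nevertheless we construct {\it a finitely presented algebra which has a
representation on Hilbert space but no homomorphism into an exact
$C^*$-algebra} (Theorem~\ref{nonexact}). So failure of exactness can be
forced by finitely many equations which mention neither the norm nor the
involution.

Theorem~\ref{universal} rests on the fact that suitable universal
representations depend on their defining relations continuously in norm, up
to uniformly bounded similarities. Theorem~\ref{nonexact} uses the strong
convergence theorem of Bordenave and Collins~\cite{BC} to compare the row and
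column spectral radii of a pair of operators. The background facts about
$C^*$-algebras which we need are stated in the appendix.

\section{Normable algebras and Hilbert spaces.}

For a tuple $a=(a_i)$ and a word $w=i_1\ldots i_n$ we write $|w|=n$ and
$a_w=a_{i_1}\cdots a_{i_n}$; the empty word gives $1$. Polynomials are taken
in non-commuting variables. If $W$ is the set of all words in a given
alphabet, $S_i$ denotes the isometry $\delta_w\mapsto\delta_{iw}$ of
$\ell^2(W)$.

\begin{definition}
A subset $G$ of an algebra is {\it Archimedean} if the absolutely convex hull
of $1$ and all finite products of elements of $G$ contains no line
$\Complex a$ with $a\ne0$.
\end{definition}

The last step of the next proof is a variant of the models of
Rota~\cite{Rota} and Popescu~\cite{Pope}. It is elementary and may be known
to specialists.

\begin{theorem}\label{char}
For a countably generated algebra $\A$ the following are equivalent.
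\begin{enumerate}
\item $\A$ embeds in $\BH$ for some Hilbert space $\h$.
\item $\D(\A)$ is $*$-isomorphic to a $*$-subalgebra of a $C^*$-algebra.
\item $\A$ has an Archimedean generating set.
\item $\A$ is normable.
\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence of 1 and 2 is due to Popovych~\cite{Pop}. Under 1, the unit
ball of $\A$ is an Archimedean generating set. Under 3, the hull in the
definition is absorbing and closed under multiplication. Its Minkowski
functional is a submultiplicative seminorm, and it is a norm because the hull
contains no line.

Assume 4, and choose generators with $\sum_i\norm{a_i}^2\le1/2$. Then
$\sum_w\norm{a_w}^2<\infty$, so $q(\delta_w)=a_w$ defines a bounded operator
from $\ell^2(W)$ to the completion of $\A$. Since $q(S_i\xi)=a_iq(\xi)$, the
$S_i$ induce bounded operators $T_i$ on the Hilbert space $\ell^2(W)/\ker q$.
For a polynomial $f$ we have $f(T)=0$ if and only if $f(a)q(\xi)=0$ for all
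$\xi$. As $1$ is in the range of $q$, this means $f(a)=0$. Thus
$a_i\mapsto T_i$ defines an embedding.
\end{proof}

A double limit argument, familiar from the theory of Arens regularity, shows
that countability is essential.

\begin{example}
Let $\A$ have the basis $1$, $z$, $x_\alpha$ $(\alpha<\omega_1)$. Put
$x_\alpha x_\beta=z$ for $\alpha<\beta$, and let all other products of basis
elements different from $1$ be zero. This algebra is associative and its
$\ell^1$-norm is submultiplicative. Suppose that $\A\subseteq\BH$, and take
vectors with $\langle z\xi,\eta\rangle=1$. There is a strictly increasing
sequence $\alpha_n$ with $\sup_n\norm{x_{\alpha_n}}<\infty$. We may assume
that $\xi_n=x_{\alpha_n}\xi$ and $\eta_n=x_{\alpha_n}^*\eta$ converge weakly.
Then the two iterated limits of $\langle\xi_n,\eta_m\rangle$ agree. But this
number is $1$ for $m<n$ and $0$ otherwise. Hence $\A$ does not embed in any
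$\BH$, although all its countably generated subalgebras do.
\end{example}

We next put all countably generated normable algebras in a common framework.
Let $\F$ be the completion of the free algebra
$\Complex\langle x_1,\ldots,x_5\rangle$ in the Hilbert space norm
\[
\Big\Vert\sum_wc_wx_w\Big\Vert^2=\sum_w(|w|+1)^2|c_w|^2.
\]
In one variable such weighted algebras are classical (see~\cite{Shields}).
For a proper closed two-sided ideal $J$ of $\F$ put $P_J=\F/J$, and let
$\A_J$ be the image of the polynomials in $P_J$. Tensor products of Hilbert
spaces are always Hilbert space tensor products.

\begin{lemma}\label{fock}
Multiplication extends to an operator $m\colon\F\otimes\F\to\F$ of norm at
most $3$. Every countably generated normable algebra embeds in some $\A_J$.
\end{lemma}

\begin{proof}
In the orthonormal basis $x_w/(|w|+1)$ the matrix $mm^*$ is diagonal. Its
entry at a word of length $n$ is
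\[
\sum_{k=0}^n\Big(\frac{n+1}{(k+1)(n-k+1)}\Big)^2\le
\sum_{k=0}^n\Big(\frac1{k+1}+\frac1{n-k+1}\Big)^2\le\frac{2\pi^2}{3}<9.
\]

By Theorem~\ref{char} we may assume that the given algebra is generated by
contractions $a_0,a_1,\ldots$ on a Hilbert space. Take isometries $s_0,s_1$
with orthogonal ranges on another Hilbert space, and put $r_n=s_1^ns_0$ and
$T=\sum_na_n\otimes r_nr_n^*$. Then
$a_n\otimes1=(1\otimes r_n^*)T(1\otimes r_n)$. So our algebra embeds in the
algebra generated by the five contractions $T$, $1\otimes s_i$,
$1\otimes s_i^*$. Divide them by $3$ and call the results $X_1,\ldots,X_5$.
Since $\sum_w\norm{X_w}^2<\infty$, the map $f\mapsto f(X)$ extends to a
bounded homomorphism on $\F$. Let $J$ be its kernel.
\end{proof}

\section{A separable universal $C^*$-algebra.}

In this section an ideal means a proper closed two-sided ideal of $\F$. We
identify $P_J$ with $J^\perp$ and write $p_J$ for the orthogonal projection
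onto it. The strong operator topology on the projections $p_J$ makes the set
of ideals a separable metrizable space. Let $L_i$ and $R_i$ be left and right
multiplication by $x_i$ on $\F$. The corresponding operators on $P_J$ are
$L_i^J=p_JL_ip_J$ and $R_i^J=p_JR_ip_J$. For tuples,
$\norm{X-Y}$ means $\max_i\norm{X_i-Y_i}$.

\begin{definition}
A {\it $J$-module} is a Hilbert space $\h$ with a unital left action of $\F$
such that $J\h=0$ and $a\otimes\xi\mapsto a\xi$ extends to an operator
$q_\h\colon\F\otimes\h\to\h$ of norm at most $3$. The action of $x_i$ is
denoted by $X_i^\h$.
\end{definition}

We have $\norm{X_i^\h}\le6$, and $q_\h$ may be regarded as an operator on
$P_J\otimes\h$. The class of $J$-modules contains $P_J$. It is closed under
orthogonal sums, closed submodules and quotients by closed submodules. The
first lemma says that if $J'$ is close to $J$, then every $J$-module is
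almost a retract of a $J'$-module. It is essential that the norms of the
retraction maps stay bounded as the error tends to zero.

\begin{lemma}\label{retract}
There is an absolute constant $c$ with the following property. Let
$0<\delta\le1/6$, and let $D\colon P_{J'}\to P_J$ be a contraction such that,
for all $i$,
\begin{equation}\label{almost}
\norm{DL_i^{J'}-L_i^JD}<\delta,\qquad
\norm{DR_i^{J'}-R_i^JD}<\delta,\qquad \norm{D1-1}<\delta .
\end{equation}
Then for every $J$-module $\h$ there are a $J'$-module $\K$, obtained by
renorming $P_{J'}\otimes\h$, and operators $V\colon\h\to\K$,
$Q\colon\K\to\h$ of norm at most $c$ such that $QV=1$ and
\[
\norm{X_i^\K V-VX_i^\h}\le c\sqrt\delta,\qquad
\norm{QX_i^\K-X_i^\h Q}\le c\sqrt\delta .
\]
\end{lemma}

\begin{proof}
Put $t=\sqrt\delta$ and let $\F$ act on the first factor of
$P_{J'}\otimes\h$. The operators
$N_i=R_i^{J'}\otimes1-1\otimes X_i^\h$ commute with this action. Hence the row
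\[
\Gamma=(1,\ t^{-1}N_1,\ldots,t^{-1}N_5)\colon
(P_{J'}\otimes\h)^6\to P_{J'}\otimes\h
\]
is a surjective module map, and $\norm\Gamma\le61/t$. Let $\K$ be
$P_{J'}\otimes\h$ with the quotient norm defined by $\Gamma$. It is a
$J'$-module, and the norm of an operator $T$ defined on $\K$ equals
$\norm{T\Gamma}$.

Put $V\xi=1\otimes\xi$. Then $\norm V\le1$. Also
$(X_i^\K V-VX_i^\h)\xi=N_i(1\otimes\xi)$, and this vector has norm at most
$t\norm\xi$ in $\K$.

Put $Q_0=q_\h(D\otimes1)$. Since
$q_\h(R_i^J\otimes1)=q_\h(1\otimes X_i^\h)$ and
$q_\h(L_i^J\otimes1)=X_i^\h q_\h$, we have
\begin{align*}
Q_0N_i&=q_\h\big((DR_i^{J'}-R_i^JD)\otimes1\big),\\
Q_0X_i^\K-X_i^\h Q_0&=q_\h\big((DL_i^{J'}-L_i^JD)\otimes1\big).
\end{align*}
For the original norm of $P_{J'}\otimes\h$ both operators have norm at most
$3\delta$. Composing with $\Gamma$ we obtain, for the norm of $\K$,
\[
\norm{Q_0}\le3+15t,\qquad \norm{Q_0X_i^\K-X_i^\h Q_0}\le183t .
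\]
Finally, $Z=Q_0V$ is the action of $D1$ on $\h$. So $\norm{Z-1}\le3\delta$ and
$\norm{Z^{-1}-1}\le6\delta$. The operator $Q=Z^{-1}Q_0$ has the required
properties.
\end{proof}

Let $\mathfrak c$ be the cardinality of the continuum. Up to unitary
equivalence there are at most $\mathfrak c$ separable $J$-modules. Let $\h_J$
be the orthogonal sum of $\mathfrak c$ copies of each. We identify all the
spaces $\h_J$ with one Hilbert space of dimension $\mathfrak c$ and write
$X^J$ for the tuple acting on $\h_J$. It has the following three properties.

First, $X^J\oplus X^J$ is unitarily equivalent to $X^J$. Secondly, every
$J$-module of dimension at most $\mathfrak c$ is an orthogonal sum of
separable reducing subspaces, and so is an orthogonal summand of $\h_J$.
Thirdly, a polynomial vanishes at $X^J$ if and only if it belongs to $J$,
because $P_J$ is one of the summands.

The next statement is in the spirit of the continuity theorem of Haagerup and
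R{\o}rdam for rotation algebras~\cite{HR}. Its proof ends with an approximate
form of Pe{\l}czy\'nski's decomposition method~\cite{Pel}.

\begin{proposition}\label{cont}
There is an integer $C\ge1$ such that every ideal $J$ has, for every
$\eps>0$, a neighbourhood with the following property. For each $J'$ in it
there is an invertible operator $S$ with
\[
\norm S,\ \norm{S^{-1}}\le C,\qquad \norm{X^{J'}-SX^JS^{-1}}\le\eps .
\]
\end{proposition}

\begin{proof}
Fix $0<\delta\le1/6$. A quasicentral approximate unit (see the appendix) gives
a finite rank contraction $D$ on $P_J$ which satisfies~(\ref{almost}) with
$J'=J$. Extend it by zero to $\F$. When $J'\to J$, the operators $p_{J'}$,
$L_i^{J'}$, $R_i^{J'}$ and their adjoints converge strongly to the
corresponding operators for $J$. Their products with $D$, on either side,
therefore converge in norm. Hence for $J'$ near $J$ both
$Dp_{J'}\colon P_{J'}\to P_J$ and $p_{J'}D\colon P_J\to P_{J'}$ satisfy the
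hypothesis of Lemma~\ref{retract}, the second with $J$ and $J'$ interchanged.

Put $X=X^J$ and $Y=X^{J'}$. Write $T\sim T'$ if
$\norm{T-ST'S^{-1}}=O(\sqrt\delta)$ for some $S$ with
$\norm{S^{\pm1}}=O(1)$, where the implied constants are absolute. Apply
Lemma~\ref{retract} to $\h_J$. The resulting module has dimension
$\mathfrak c$, so it is an orthogonal summand of $\h_{J'}$. We get
$V\colon\h_J\to\h_{J'}$ and $Q\colon\h_{J'}\to\h_J$ of norm $O(1)$ such that
$QV=1$ and both $Y_iV-VX_i$ and $QY_i-X_iQ$ are $O(\sqrt\delta)$.

The map $(\xi,\eta)\mapsto V\xi+\eta$ from $\h_J\oplus\ker Q$ to $\h_{J'}$ has
the inverse $\zeta\mapsto(Q\zeta,(1-VQ)\zeta)$. It transforms $Y_i$ into
\[
\begin{pmatrix}
QY_iV&QY_i|_{\ker Q}\\ (1-VQ)Y_iV&Z_i
\end{pmatrix}
=\begin{pmatrix}X_i&0\\0&Z_i\end{pmatrix}+O(\sqrt\delta),
\]
where $Z_i=(1-VQ)Y_i|_{\ker Q}$. Consequently
\[
Y\sim X\oplus Z\sim X\oplus X\oplus Z\sim X\oplus Y .
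\]
By symmetry $X\sim Y\oplus X$, and so $Y\sim X$. It remains to choose $\delta$
small enough.
\end{proof}

We can now construct the universal algebra.

\begin{theorem}\label{universal}
There is a separable unital $C^*$-algebra $\U$ in which every countably
generated normable algebra embeds.
\end{theorem}

\begin{proof}
Choose a countable dense set $\mathcal D$ of ideals. Consider the triples
$(I,I',\eps)$, with $I,I'\in\mathcal D$ and $\eps>0$ rational, for which some
invertible $S$ satisfies
\[
\norm{S^{\pm1}}\le C^2,\qquad\norm{X^I-SX^{I'}S^{-1}}\le\eps .
\]
Select one such $S$ for each of these triples. Let $\U$ be the unital
$C^*$-algebra generated by the selected operators and the tuples $X^I$,
$I\in\mathcal D$. It is separable. By Lemma~\ref{fock} it suffices to embed an
arbitrary $\A_J$ in $\U$.

By Proposition~\ref{cont} there are $J_k\in\mathcal D$ and invertible $G_k$
with
\[
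\norm{G_k^{\pm1}}\le C,\qquad\norm{X^{J_k}-G_kX^JG_k^{-1}}\le2^{-k^2}.
\]
The operator $G_kG_{k+1}^{-1}$ shows that $(J_k,J_{k+1},(1+C^4)2^{-k^2})$ is
one of our triples. Let $V_k\in\U$ be the operator selected for it, and put
\[
T_k=V_1\cdots V_{k-1},\qquad Y^{(k)}=T_kX^{J_k}T_k^{-1}\in\U^5 .
\]
Then $\norm{T_k^{\pm1}}\le C^{2k}$ and
$\norm{Y^{(k+1)}-Y^{(k)}}\le C^{4k}(1+C^4)2^{-k^2}$. So $Y^{(k)}$ converges to
a tuple $Y\in\U^5$.

Call a sequence negligible if it is $o(r^k)$ for every $r>0$. Put
$Z^{(k)}=T_kG_kX^J(T_kG_k)^{-1}$. The estimates above show that
$\norm{Y-Z^{(k)}}$ is negligible. Hence $\norm{f(Y)-f(Z^{(k)})}$ is negligible
for each polynomial $f$. If $f(X^J)=0$, then all $f(Z^{(k)})$ vanish, and
$f(Y)=0$. If $f(Y)=0$, then
\[
\norm{f(X^J)}\le C^{4k+2}\norm{f(Z^{(k)})}\longrightarrow0 .
\]
Thus $Y$ and $X^J$ satisfy the same polynomial relations, and $Y$ generates a
copy of $\A_J$.
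\end{proof}

\begin{corollary}
The group of invertible elements of $\U$ contains every countable group.
There is also a separable $C^*$-algebra which contains, as $*$-subalgebras,
the $*$-doubles of all countably generated normable algebras.
\end{corollary}

\begin{proof}
A group algebra is normed by the $\ell^1$-norm, which gives the first claim.
By~\cite{Pop}, the functor $\D$ preserves injectivity, and $\D(\U)$ is
$*$-isomorphic to the $*$-algebra generated by an algebra of operators
similar to an isometric copy of $\U$. The closure of this $*$-algebra is
separable.
\end{proof}

\section{Embedding in the ultrapower of $\Cuntz$.}

Fix a free ultrafilter $\omega$ on $\mathbb N$. The following lemma converts
relations of the form $ha(X)=0$ into relations which hold exactly in a corner.

\begin{lemma}\label{corner}
Let $X$ be a tuple in a unital $C^*$-algebra $\B$. Let $h,k\in\B$ satisfy
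$hk=1$, $\norm k\le1$ and
\begin{equation}\label{hrel}
h\,a(X)\,h\,b(X)=h\,a(X)\,b(X)\,h
\end{equation}
for all polynomials $a,b$. Then there is a projection $e\in\B$ with
$e\B=\{z\in\B: hz=z/2\}$. The formula $\theta(a)=2h\,a(X)e$ defines a
multiplicative linear map from the free algebra to $e\B e$, and $\theta(1)=e$.
\end{lemma}

\begin{proof}
The element $d=h-1/2=h(1-k/2)$ is right invertible. Hence $dd^*$ is
invertible, and $e=1-d^*(dd^*)^{-1}d$ is the required projection.
By~(\ref{hrel}) we have $h\theta(b)=2hb(X)he=\theta(b)/2$, so
$\theta(b)\in e\B e$. Therefore
\[
\theta(a)\theta(b)=4ha(X)hb(X)e=4ha(X)b(X)he=\theta(ab).
\]
Also $\theta(1)=2he=e$.
\end{proof}

\begin{theorem}\label{ultra}
Every countably generated normable algebra embeds in $\Cuntz^\omega$.
\end{theorem}

\begin{proof}
It suffices to treat $\A_J$. Put $P=P_J$. We use the same letter for a
polynomial $a$ and its image in $P$, and write $\ell_a$ for left
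multiplication by $a$ on $P$. Choose finite rank contractions $D_n$ on $P$
such that $D_n\to1$ strongly and $\norm{[D_n,\ell_a]}\to0$ for every
polynomial $a$. Let $E_n\subseteq P$ be a finite dimensional subspace which
contains $x_w$ and the range of $(D_n\ell_{x_w})^*$ for all $|w|\le n$.

We suppress the index $n$ for the moment. Let $p$ be the projection onto $E$
and put $X_i=p\ell_{x_i}|_E$. Since $D\ell_{x_w}p=D\ell_{x_w}$ for $|w|\le n$,
\begin{equation}\label{local}
D\,a(X)\,p=D\ell_a\qquad(\deg a\le n).
\end{equation}
Define $\mu\colon E\otimes E\to E$ by $\mu(\xi\otimes\eta)=p((D\xi)\eta)$,
using the multiplication of $P$. Then $\norm\mu\le3$.

Represent $\Cuntz$ on a Hilbert space $\h$, and let
$\B_n=\BOP(E)\otimes\Cuntz$ act on $E\otimes\h$. We identify $X_i$ with
$X_i\otimes1$. The algebra $\Cuntz$ contains $2\dim E$ isometries with
orthogonal ranges. Arranged in two rows, they give isometries
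$\sigma,\tau\colon E\otimes\h\to\h$ with $\sigma^*\tau=0$. For $\deg a\le n$
define elements of $\B_n$ by
\begin{gather*}
h=(\mu\otimes1_\h)(1_E\otimes\sigma^*),\qquad
\Lambda_a=p\ell_a|_E\otimes1_\h,\\
k\zeta=1\otimes\sigma\zeta,\qquad g_a\zeta=a\otimes\tau\zeta
\qquad(\zeta\in E\otimes\h).
\end{gather*}
In the second line $1$ and $a$ are vectors of $E$. All these elements are
bounded independently of $n$, and $\norm k\le1$. From~(\ref{local}) and
$\sigma^*\tau=0$ we get
\begin{gather}
ha(X)=0\ \text{ if }a\in J,\qquad ha(X)g_1=0,\label{one}\\
\norm{ha(X)k-\Lambda_a}\le3\norm{Da-a}_P,\label{two}\\
g_a^*\Lambda_ak=0,\qquad g_a^*\Lambda_ag_1=\norm a_P^2\,1 .\label{three}
\end{gather}

Suppose that $\deg a+\deg b\le n$. Each side of~(\ref{hrel}) is obtained by
first applying $\sigma^*$ twice, which maps $E\otimes\h$ to
$E\otimes E\otimes E\otimes\h$, and then applying a map
$E\otimes E\otimes E\to E$. By~(\ref{local}), these two maps send
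$\xi\otimes\eta\otimes\zeta$ to
\[
p\big(D(a\,D(b\xi)\,\eta)\,\zeta\big)\quad\text{and}\quad
p\big(D(ab\,(D\xi)\,\eta)\,\zeta\big)
\]
respectively. So the two sides of~(\ref{hrel}) differ in norm by at most
$9\norm{\ell_a}\norm{[D,\ell_b]}$.

Now pass to the ultraproduct $\B=\prod_\omega\B_n$, keeping the same notation.
There (\ref{hrel}), (\ref{one}) and (\ref{three}) hold for all polynomials,
and (\ref{two}) becomes $ha(X)k=\Lambda_a$. In particular $hk=1$. Let $e$ and
$\theta$ be given by Lemma~\ref{corner}. By~(\ref{one}), $\theta(a)=0$ for
$a\in J$.

For the converse put $z=(1-k/2)^{-1}g_1$, so that $z=g_1+kz/2$. We have
$(h-1/2)z=hg_1=0$, and hence $ez=z$. It follows that
$\theta(a)z=2ha(X)z=\Lambda_az$, and (\ref{three}) gives
\[
g_a^*\theta(a)z=\norm a_P^2\,1 .
\]
Thus $\theta(a)\ne0$ for $a\notin J$. So $e\neq0$, and $\theta$ induces an
embedding of $\A_J$ in $e\B e$. This corner is isomorphic to $\Cuntz^\omega$
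(see the appendix).
\end{proof}

\section{Representations in exact $C^*$-algebras.}

In this section we show that the ultrapower cannot be removed from
Theorem~\ref{ultra}. We begin by encoding all finite permutation
representations of the free group $\Fg_2$ in finitely many relations.

\begin{definition}
A pair $u=(u_1,u_2)$ of invertible elements of an algebra $\W$ is
{\it saturated} if for every $N$ and all permutations $\pi_1,\pi_2$ of
$\{1,\ldots,N\}$ there are $T_a,T_a'\in\W$ $(1\le a\le N)$ such that
\[
T_a'T_b=\delta_{ab}1,\qquad u_kT_a=T_{\pi_k(a)},\qquad
T'_{\pi_k(a)}u_k=T_a' .
\]
\end{definition}

This property passes to homomorphic images. If $u$ is saturated in
$\W\subseteq\BH$, then $u^*=(u_1^*,u_2^*)$ is saturated in $\W^*$. Indeed,
take the elements corresponding to $\pi_1^{-1},\pi_2^{-1}$ and replace
$(T_a,T_a')$ by $((T_a')^*,T_a^*)$.

\begin{lemma}\label{sat}
There is an algebra $\W$, given by finitely many generators and relations
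with integer coefficients, in which two of the generators form a saturated
pair $u$. It has a representation on a Hilbert space in which $u_1$ and $u_2$
are unitary.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the Leavitt algebra, with generators $s_0,s_1,s_0',s_1'$
and relations $s_i's_j=\delta_{ij}1$ and $s_0s_0'+s_1s_1'=1$. It has an
involution with $s_i^*=s_i'$, and Cuntz isometries give a $*$-representation
of $\mathcal L$ on a Hilbert space $\K_0$. Consider two unitary elements from
the usual copy of Thompson's group in $\mathcal L$ (see~\cite{Nek}):
\[
z=s_0s_0s_0'+s_0s_1s_0's_1'+s_1s_1's_1',\qquad
\tau=\sum_{i,j}s_is_js_i's_j' .
\]
Let $\Gamma$ be the group which they generate. Put $m_a=s_0^as_1$ for $a\ge1$
and $m_a=s_1^{1-a}s_0$ for $a\le0$. Then $m_a^*m_b=\delta_{ab}1$ and
$zm_a=m_{a+1}$. The involutive element $\tau$ interchanges $m_0$ and $m_1$
and fixes the other $m_a$. So every permutation $\pi$ of $\{1,\ldots,N\}$ is
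realized by some $g\in\Gamma$, in the sense that $gm_a=m_{\pi(a)}$ and hence
$m_{\pi(a)}^*g=m_a^*$.

To obtain $\W$, adjoin to $\mathcal L$ elements $d,d'$, invertible elements
$u_1,u_2$, and invertible elements $f_\nu$ indexed by
$\nu=(\nu_1,\nu_2)\in\{1,z,z^{-1},\tau\}^2$. Require that $d$, $d'$ and the
$f_\nu$ commute with the generators of $\mathcal L$, and that
\[
d'd=1,\qquad u_kd=d,\qquad d'u_k=d',\qquad f_\nu^{-1}u_kf_\nu=u_k\nu_k .
\]
Let $g_1,g_2\in\Gamma$ realize $\pi_1,\pi_2$. A suitable product $f$ of the
$f_\nu$ satisfies $f^{-1}u_kf=u_kg_k$ for $k=1,2$. Put $T_a=fdm_a$ and
$T_a'=m_a^*d'f^{-1}$. Then $T_a'T_b=\delta_{ab}1$ and
\[
u_kT_a=fu_kd\,g_km_a=T_{\pi_k(a)},\qquad
T'_{\pi_k(a)}u_k=m_{\pi_k(a)}^*d'u_kg_kf^{-1}=T_a' .
\]

We represent $\W$ on $\ell^2(\Gamma^2\times\mathbb N)\otimes\K_0$. Let
$\mathcal L$ act on the second factor, and for $g=(g_1,g_2)\in\Gamma^2$ put
\[
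u_k(\delta_{g,n}\otimes\xi)=\delta_{g,n}\otimes g_k\xi,\qquad
f_\nu(\delta_{g,n}\otimes\xi)=\delta_{g\nu,n}\otimes\xi .
\]
Let $d$ act on the first factor as an isometry onto
$\ell^2(\{(1,1)\}\times\mathbb N)$, and let $d'=d^*$. All the relations are
satisfied.
\end{proof}

For a pair $x=(x_1,x_2)$ of operators define the column spectral radius
\[
r(x)=\lim_{n\to\infty}\Big\Vert\sum_{|w|=n}x_w^*x_w\Big\Vert^{1/2n}.
\]
The limit exists by submultiplicativity, and $r(x^*)$ is the row spectral
radius. Exactness is used only in the next lemma. The sum on the right
of~(\ref{hyp}) has $4^n$ terms, yet the constant in the conclusion does not
depend on $n$.

\begin{lemma}\label{key}
Let $\B\subseteq\BH$ be a unital exact $C^*$-algebra and $x_1,x_2\in\B$. Let
$u$ and $v$ be saturated pairs in two subalgebras of $\B$ which commute with
each other and with $x_1,x_2$. There is a constant $c$ with the following
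property. If $n\ge1$ and $M\ge0$ satisfy
\begin{equation}\label{hyp}
\sum_{|w|=n}\norm{x_w\xi}^2\le
M\sum_{|\alpha|=|\beta|=n}\norm{u_\alpha v_\beta\xi}^2\qquad(\xi\in\h),
\end{equation}
then $r(x)^{2n}\le cM$.
\end{lemma}

\begin{proof}
Let $G=\Fg_2\times\Fg_2$, where the factors have free generators $a_1,a_2$ and
$b_1,b_2$. Let $\phi$ be the representation of $G$ with $\phi(a_k)=u_k$ and
$\phi(b_k)=v_k$. Put
\[
G_n=\{a_\alpha b_\beta:|\alpha|=|\beta|=n\},\qquad
c_0=\max_{\gamma\in G_1}\norm{\phi(\gamma)^{-1}}^2 .
\]
In the algebraic tensor product $\B\otimes\Complex[G]$ consider
\[
\Delta=\sum_s(\phi(s)\otimes1-1\otimes s^{-1})^*
(\phi(s)\otimes1-1\otimes s^{-1}),
\]
where $s$ runs over the four generators.

We first work in the left regular representation $\lambda$. For
$\Psi\in\ell^2(G,\h)$,
\[
\mathcal E(\Psi):=\langle(\id\otimes\lambda)(\Delta)\Psi,\Psi\rangle
=\sum_s\sum_{g\in G}\norm{\phi(s)\Psi(g)-\Psi(sg)}^2 .
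\]
Writing each $\gamma\in G_{n+1}$ as a product of generators and telescoping,
we find $K$, independent of $\Psi$, such that
\[
\sum_{\gamma\in G_{n+1}}\sum_{g\in G}
\norm{\phi(\gamma)\Psi(g)-\Psi(\gamma g)}^2\le K\mathcal E(\Psi).
\]
For each $g\in G$ choose $\kappa(g)=a_kb_j$ so that the reduced words of the
two components of $g$ do not begin with $a_k^{-1}$ and $b_j^{-1}$
respectively. For $\gamma\in G_n$ there is then no cancellation in
$\gamma\kappa(g)g$. Hence the map $(\gamma,g)\mapsto\gamma\kappa(g)g$ is
injective on $G_n\times G$. Apply (\ref{hyp}) to $\phi(\kappa(g))\Psi(g)$.
Since $x_w$ commutes with $\phi(G)$, we obtain
\begin{align*}
\sum_{|w|=n}\norm{x_w\Psi(g)}^2
&\le c_0M\sum_{\gamma\in G_n}\norm{\phi(\gamma\kappa(g))\Psi(g)}^2\\
&\le2c_0M\sum_{\gamma\in G_n}\norm{\Psi(\gamma\kappa(g)g)}^2\\
&\qquad+2c_0M\sum_{\gamma\in G_{n+1}}
\norm{\phi(\gamma)\Psi(g)-\Psi(\gamma g)}^2 .
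\end{align*}
The sum of the right hand sides over $g$ is at most
$2c_0M(\norm\Psi^2+K\mathcal E(\Psi))$. This means that the self-adjoint
element
\[
b=2c_0M(1+K\Delta)-\sum_{|w|=n}x_w^*x_w\otimes1
\]
satisfies $(\id\otimes\lambda)(b)\ge0$.

Let $\eps>0$. Since $\B$ is exact, Proposition~\ref{transfer} of the appendix
provides a product action of $G$ on a finite set
$\Omega=\Omega'\times\Omega''$ and a non-zero subrepresentation $\rho$ of
$\ell^2(\Omega)$ such that $(\id\otimes\rho)(b)\ge-\eps$. Let $p$ be the
projection onto the space of $\rho$. Multiplying the elements supplied by the
saturation of $u$ by those supplied by the saturation of $v$, we get
$T_o,T_o'\in\B$ $(o\in\Omega)$. They commute with $x_1,x_2$ and satisfy
$T_o'T_{o'}=\delta_{oo'}1$ and $\phi(s)T_o=T_{so}$. Define
\[
V\xi=\sum_{o\in\Omega}T_o\xi\otimes p\delta_o\qquad(\xi\in\h).
\]
Then $Vx_i=(x_i\otimes1)V$. The operator $V$ is bounded below, because
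$(T_o'\otimes1)V\xi=\xi\otimes p\delta_o$ and some $p\delta_o$ is non-zero.
Moreover $(\phi(s)\otimes1)V=(1\otimes\rho(s^{-1}))V$, so that
$(\id\otimes\rho)(\Delta)V=0$. Testing the inequality
$(\id\otimes\rho)(b)\ge-\eps$ on $V\xi$ gives
\[
\sum_{|w|=n}\norm{Vx_w\xi}^2\le(2c_0M+\eps)\norm{V\xi}^2 .
\]
By iteration, the same sum over the words of length $mn$ is at most
$(2c_0M+\eps)^m\norm{V\xi}^2$. The norm $\norm{V\xi}$ is equivalent to
$\norm\xi$, so taking $m$-th roots and letting $m\to\infty$ yields
$r(x)^{2n}\le2c_0M+\eps$. The lemma follows with $c=2c_0$.
\end{proof}

We now define the algebra. Consider the symmetric orthogonal matrix
\[
(h_{jk})=\frac15\begin{pmatrix}3&4\\4&-3\end{pmatrix}.
\]
Let $\N$ be generated by two commuting copies of $\W$, with saturated pairs
$u$ and $v$, by elements $x_1,x_2$ which commute with both copies, by an
element $y$ and by an invertible element $t$, subject to
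\begin{equation}\label{main}
yx_1=1,\qquad tx_kt^{-1}u_k=\sum_{j=1}^2h_{kj}\,x_jv_j^{-1}\quad(k=1,2).
\end{equation}
Commutation needs to be imposed only on generators. After multiplying the
last two relations by $5$, we have a finite presentation with integer
coefficients.

\begin{theorem}\label{nonexact}
The algebra $\N$ has a representation by bounded operators on a non-zero
Hilbert space. It has no homomorphism into a unital exact $C^*$-algebra.
\end{theorem}

\begin{proof}
Let $\W$ act on $\K$ as in Lemma~\ref{sat}, and let $W$ be the set of words in
two letters. On $\ell^2(W)\otimes\K\otimes\K$ let the two copies of $\W$ act
on the last two factors. Put $x_j=S_j\otimes1\otimes1$, $y=x_1^*$ and
\begin{equation}\label{F}
F_k=\sum_jh_{kj}\,x_jv_j^{-1}u_k^{-1}.
\end{equation}
Let $\h_n$ be the subspace corresponding to the words of length $n$. The row
$(x_1,x_2)$ maps $\h_n\oplus\h_n$ unitarily onto $\h_{n+1}$. The same is true
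of $(F_1,F_2)$, which is the product of $(x_1,x_2)$ and a unitary matrix over
$\BOP(\K\otimes\K)$. Therefore $t(x_w\xi)=F_w\xi$, for $\xi\in\h_0$ and
$w\in W$, defines a unitary operator. It satisfies $tx_k=F_kt$, and so
(\ref{main}) holds.

Suppose now that the relations are satisfied in a unital exact $C^*$-algebra
$\B\subseteq\BH$. Then $F_k=tx_kt^{-1}$ is given by~(\ref{F}), and in
particular it commutes with $u_k$. Since the matrix $(h_{jk})$ is its own
inverse,
\begin{equation}\label{inv}
x_j=\sum_kh_{jk}\,F_ku_kv_j=\sum_kh_{jk}\,v_ju_kF_k .
\end{equation}
The first equality gives $x_jx_w=\sum_kh_{jk}F_kx_wu_kv_j$. By induction, for
$|w|=n$,
\[
x_w=\sum_{|\alpha|=n}h_{w_1\alpha_1}\cdots h_{w_n\alpha_n}\,
F_\alpha\,u_{\bar\alpha}\,v_{\bar w},
\]
where the bar reverses a word. Each coefficient has modulus at most $(4/5)^n$.
The square of the norm of the row $(F_\alpha)_{|\alpha|=n}$ is
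$\norm{\sum F_\alpha F_\alpha^*}$, and $F_\alpha=tx_\alpha t^{-1}$. Hence
(\ref{hyp}) holds with
\[
M=\Big(\frac45\Big)^{2n}\norm t^2\norm{t^{-1}}^2
\Big\Vert\sum_{|\alpha|=n}x_\alpha x_\alpha^*\Big\Vert .
\]
Apply Lemma~\ref{key}, take $2n$-th roots and let $n\to\infty$. We obtain
\[
r(x)\le\tfrac45\,r(x^*).
\]

The second expression in~(\ref{inv}) gives
$x_j^*=\sum_kh_{jk}F_k^*u_k^*v_j^*$. Here $F_k^*=(t^*)^{-1}x_k^*t^*$, and the
pairs $u^*$ and $v^*$ are saturated in the adjoint subalgebras. So the same
argument applies to the adjoints and shows that
\[
r(x^*)\le\tfrac45\,r(x).
\]
Hence $r(x)=0$. But $y^nx_1^n=1$ implies $r(x)\ge\norm y^{-1}$, a
contradiction.
\end{proof}

An idempotent in a $C^*$-algebra is similar to a projection, and corners of
exact $C^*$-algebras are exact. So the theorem also excludes non-zero
homomorphisms which do not preserve the unit. Taking the image of $\N$ in
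$\BH$, we get the following.

\begin{corollary}
Some finitely generated subalgebra of $\BH$ has no non-zero homomorphism into
any exact $C^*$-algebra. In particular, no $C^*$-algebra $\U$ with the
property in Theorem~\ref{universal} is exact.
\end{corollary}

Our results can be summarized in terms of equations.

\begin{corollary}
For a countable system of complex polynomial equations $f_j=0$ in
non-commuting unknowns, the following are equivalent.
\begin{enumerate}
\item The system has a solution in some unital Banach algebra.
\item It has a solution in $\BOP(\ell^2)$.
\item It has a solution in $\U$.
\item There are tuples $X^{(n)}$ in $\Cuntz$ such that
$\sup_n\norm{X_i^{(n)}}<\infty$ for each $i$ and $\norm{f_j(X^{(n)})}\to0$ for
each $j$.
\end{enumerate}
Some finite system with integer coefficients satisfies these conditions and
has no solution in any unital exact $C^*$-algebra.
\end{corollary}

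\begin{proof}
A solution as in 1 generates a countably generated normable algebra. So 1
implies 3 by Theorem~\ref{universal}. It implies 4 by Theorem~\ref{ultra},
after lifting from $\Cuntz^\omega$ and passing to a subsequence. Since $\U$ is
separable, 3 implies 2, which implies 1. Condition 4 gives a solution in
$\Cuntz^\omega$, and so implies 1. The last assertion is
Theorem~\ref{nonexact}.
\end{proof}

\begin{remark}
The relations (\ref{main}) use addition in an essential way. We do not know
whether every countable group embeds in the group of invertible elements of
$\Cuntz$.
\end{remark}

\section{Appendix}

Here are the known facts about $C^*$-algebras used above.

Given finitely many operators on a separable Hilbert space, there is a
sequence of finite rank positive contractions which tends strongly to $1$ and
whose commutators with the given operators tend to zero in norm. Such a
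sequence is called a quasicentral approximate unit~\cite{Arv}.

The Cuntz algebra $\Cuntz$ is generated by two isometries whose range
projections add up to $1$. All non-zero projections in matrix algebras over
$\Cuntz$ are Murray--von Neumann equivalent~\cite{Cuntz}. Hence every non-zero
corner of such a matrix algebra is isomorphic to $\Cuntz$. A projection in a
norm ultraproduct lifts to a sequence of projections. It follows that every
non-zero corner of $\prod_\omega M_{k_n}(\Cuntz)$ is isomorphic to
$\Cuntz^\omega$.

A $C^*$-algebra is {\it exact} if the minimal tensor product with it preserves
short exact sequences. Nuclear $C^*$-algebras and $C^*_r(\Fg_2)$ are exact,
and exactness passes to $C^*$-subalgebras and minimal tensor products
(see~\cite{BO}). The following is a consequence of~\cite[Theorem 3]{BC}.

\begin{thmbc}
There are actions of $\Fg_2$ on the sets $\{1,\ldots,N\}$, $N\ge2$, such that
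the associated representations $\rho_N$ on the orthogonal complement of the
constants satisfy $\lim_N\norm{\rho_N(f)}=\norm{\lambda(f)}$ for all
$f\in\Complex[\Fg_2]$.
\end{thmbc}

The passage to exact coefficients in the next proof is the argument of
Haagerup and Thorbj{\o}rnsen~\cite[Section 9]{HT}.

\begin{proposition}\label{transfer}
Let $\B$ be a unital exact $C^*$-algebra. Let
$b\in\B\otimes\Complex[\Fg_2\times\Fg_2]$ be self-adjoint with
$(\id\otimes\lambda)(b)\ge0$. Then for every $\eps>0$ there are $N',N''\ge2$
such that $(\id\otimes\rho_{N'}\otimes\rho_{N''})(b)\ge-\eps$.
\end{proposition}

\begin{proof}
The representations $\rho_N$ define a $*$-embedding of $C^*_r(\Fg_2)$ in
$\prod M_{N-1}/\bigoplus M_{N-1}$. If $\mathcal C$ is exact, the minimal
tensor product of $\mathcal C$ with this quotient is the quotient of
$\mathcal C\otimes\prod M_{N-1}$ by $\mathcal C\otimes\bigoplus M_{N-1}$.
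Therefore
\[
\limsup_N\norm{(\id\otimes\rho_N)(f)}=\norm{(\id\otimes\lambda)(f)}
\qquad(f\in\mathcal C\otimes\Complex[\Fg_2]).
\]
Put $R=\norm{(\id\otimes\lambda)(b)}$, so that
$\norm{(\id\otimes\lambda)(R-b)}\le R$. Use the displayed formula first with
$\mathcal C=\B\otimes C^*_r(\Fg_2)$ to choose $N'$, and then with
$\mathcal C=\B\otimes M_{N'-1}$ to choose $N''$. This gives
$\norm{(\id\otimes\rho_{N'}\otimes\rho_{N''})(R-b)}\le R+\eps$, which implies
the assertion.
\end{proof}

\end{document}
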